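\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Theo]{Definition}

\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bI}{\mathbb I}
\newcommand{\bP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\hF}{\widehat{\mathcal F}}
\newcommand{\hG}{\widehat{\mathcal G}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\newcommand{\Rlim}{\mathbf R\!\varprojlim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\GMod}{GMod}
\DeclareMathOperator{\gmod}{gmod}
\DeclareMathOperator{\Tors}{Tors}
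\DeclareMathOperator{\Ctr}{Ctr}
\newcommand{\head}[1]{\medskip\noindent{\sc #1}}

\begin{document}

\title{Koszul duality for unbounded complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\La$ be a Koszul algebra given by a locally finite quiver. Bouhada, Huang, Lin and Liu extended the Koszul duality of Beilinson, Ginzburg and Soergel to a two-parameter family of sectors in the plane of bidegrees. We determine the whole range of this duality. The Koszul functors induce a derived equivalence between complexes of torsion $\La$-modules and complexes of $\La^!$-contramodules as soon as the complexes vanish on one quadrant. This last restriction can be removed if and only if the inclusions between powers of the radical eventually factor through perfect complexes. That condition is self-dual and holds for commutative and for monomial algebras, but it fails for an algebra with three generators and three relations. We also find the largest subcategories of the unbounded derived categories on which the duality holds, and all the staircase-shaped regions over which it holds for arbitrary graded modules. As an application, we answer in the negative a question of Positselski on unbounded derived categories of comodules and contramodules.
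\end{abstract}

\maketitle

\section*{Introduction}

Koszul duality compares complexes of graded modules over a Koszul algebra $\La$ with those over its Koszul dual $\La^!$. It fails for arbitrary complexes, already when $\La=k[x]$, and so each version of it carries a restriction. Beilinson, Ginzburg and Soergel confine the complexes to a sector in the plane of bidegrees; see \cite[(2.12.1)]{BGS} and also \cite[Theorem 30]{MOS}. For algebras given by locally finite quivers, Bouhada, Huang, Lin and Liu enlarged this sector to a family depending on real parameters $p\ge1$ and $q\ge0$; see \cite[(5.16)]{BHLL}. For connected algebras, Positselski's homogeneous duality allows a half-plane, the internal degree being bounded on one side; see \cite[Appendix A]{Po1}. Bounded derived categories are treated in \cite{BGS,BHLL} and in recent work of Bouhada; see \cite{Bo1,Bo2}. One may also keep all complexes and invert fewer morphisms, which leads to the categories of Fl{\o}ystad and to coderived and contraderived categories; see \cite{Fl,LH,Po1}. For ordinary unbounded derived categories, there are dualities under hypotheses such as finite dimension or finite global dimension; see \cite[Section 10.5]{Ke}.

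Our purpose is to find how far the duality extends when all quasi-isomorphisms are inverted. The left Koszul functor produces complexes of torsion modules. The right one, totalized with products, produces complexes of contramodules, that is, of modules in which power series can be summed. The statement one would like to have is therefore an equivalence
\[
D(\Tors\La)\cong D(\Ctr\La^!) \tag{$\dagger$}
\]
with no bound on the complexes. We prove it for every Koszul algebra under the sole restriction that the complexes vanish on one quadrant of the plane. The theorem of \cite{BHLL} is a special case, in which the torsion and contramodule conditions are automatic. We then show that $(\dagger)$ itself is false in general. It holds exactly when $\La$ satisfies a condition which we call left proregularity. When this condition fails, no triangle-equivalence whatever extends the duality on finite dimensional modules to these two categories.

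Several ideas come from elsewhere. The quasi-isomorphisms of Section 2 are versions of those in \cite{Po1} and \cite[Section 5]{BHLL}. The description of the largest domain in Section 3 is an analogue for modules of a theorem of Heuts on operadic Koszul duality; see \cite{He}. Proregularity is modelled on weak proregularity in commutative algebra; see \cite{PSY}, and \cite{VY} for a different noncommutative version. Comparing the sum and the product of a sequence of shifted modules is a device of Neeman; see \cite{Ne}.

In Section 1, we set up the notation and introduce staircases, the regions of the plane which the Koszul functors preserve. In Section 2, we complete the Koszul functors and obtain four quasi-isomorphisms valid for unbounded complexes; see (\ref{four}). In Section 3, we identify the largest subcategories of the unbounded derived categories on which these functors are mutually quasi-inverse; see (\ref{largest}).

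In Section 4, we establish the duality between torsion modules and contramodules over every staircase other than the plane; see (\ref{stair}). We also determine all pairs of a Koszul algebra and a staircase for which it holds on all graded modules; see (\ref{allmod}).

In Section 5, we prove that $(\dagger)$ holds if and only if $\La$ is left proregular, if and only if $\La^!$ is right proregular; see (\ref{main}). Classes of proregular algebras are given in (\ref{classes}), and a Koszul algebra which is not proregular in (\ref{counter}).

In Section 6, we turn to a question left open in \cite[Section 1]{Po2}: whether the unbounded derived categories of comodules and of contramodules over a coalgebra $C$ embed fully in that of $C^*$-modules, at least when $C$ is the graded dual of a Koszul algebra. For such $C$ we give a necessary and sufficient condition, and both embeddings can fail; see (\ref{Pos}).

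\section{Preliminaries}

We gather here the conventions and the standard facts used below.

\head{1) Algebras and modules.} Fix a field $k$, a locally finite quiver $Q$ and a quadratic algebra $\La=kQ/R$, with quadratic dual $\La^!=kQ^{\rm o}/R^!$. Recall that $(\La^!)^!=\La$ and $(\La^{\rm o})^!=(\La^!)^{\rm o}$; see \cite[(3.9)]{BHLL}. An arrow $\alpha:x\to y$ gives elements $\alpha\in e_y\La_1e_x$ and $\alpha^!\in e_x\La^!_1e_y$. Both algebras have $E=\bigoplus_x ke_x$ as their part of degree zero, and $\otimes$ means $\otimes_E$. In either algebra, $J$ is the ideal generated by the arrows. The spaces $\La_ne_x$ and $e_x\La_n$ are finite dimensional. If every $\La e_x$ (respectively, $e_x\La$) is finite dimensional, then $\La$ is \emph{locally left} (respectively, \emph{right}) \emph{bounded}.

We write $\GMod\La$ for the category of graded left modules $M=\bigoplus_{j,x}M_j(x)$, where $M_j(x)=e_xM_j$, and $\gmod\La$ for the subcategory of those whose \emph{pieces} $M_j(x)$ are finite dimensional. Products and inverse limits are formed piece by piece. Morphisms have degree zero, $M\langle s\rangle_j=M_{s+j}$, and $P_x=\La e_x$. A \emph{perfect complex} is a bounded complex of finitely generated graded projective modules. The $k$-dual of $V$ is $V^*$.

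\head{2) Koszul complexes.} Put $\La^\vee_b=\bigoplus_{x,y}(e_y\La_be_x)^*$. Then $\La^\vee=\bigoplus_{b\ge0}\La^\vee_b$ is a $\La$-bimodule by $(\lambda f\mu)(\nu)=f(\mu\nu\lambda)$, and $\La_0^\vee=E$. On the tensor product of a right $\La^!$-module and a left $\La$-module, put $\omega(w\otimes m)=\sum_\alpha w\alpha^!\otimes\alpha m$, the sum being over the arrows. With the algebras exchanged, put $\omega(w\otimes n)=\sum_\alpha w\alpha\otimes\alpha^!n$. In both cases $\omega^2=0$. For $c\ge1$, we get complexes of $E$-bimodules
\begin{align*}
\cK_c&:\quad \La^!_0\otimes\La^\vee_c\to\La^!_1\otimes\La^\vee_{c-1}\to\cdots\to\La^!_c\otimes\La^\vee_0,\\
\cK'_c&:\quad \La^\vee_c\otimes\La^!_0\to\La^\vee_{c-1}\otimes\La^!_1\to\cdots\to\La^\vee_0\otimes\La^!_c.
\end{align*}
These are the homogeneous components of the left and right Koszul complexes of $\La^!$. The algebra $\La$ is \emph{Koszul} if every graded simple module has a linear resolution by finitely generated projective modules. This holds if and only if $\La^!$ is Koszul, if and only if $\La^{\rm o}$ is Koszul, if and only if all the $\cK_c$ are acyclic, if and only if all the $\cK'_c$ are acyclic; see \cite[(2.2.1), (2.6.1), (2.9.1)]{BGS} and \cite[(3.5), (3.10), (3.12)]{BHLL}.

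\head{3) Torsion modules and contramodules.} The elements of $M\in\GMod\La$ killed by some $J^n$ form a submodule $tM$. The \emph{torsion modules}, those with $tM=M$, form an abelian category $\Tors\La$ with exact direct sums. It contains the bounded-above modules. A finitely generated torsion module is finite dimensional.

For a graded $E$-module $V$, define $\T V$ by
\[
\textstyle(\T V)_j(x)=\prod_{a\ge0}e_x\La^!_a\otimes V_{j-a}.
\]
Multiplication in $\La^!$ makes $\T$ an exact monad. A \emph{contramodule} is an algebra over this monad, that is, a graded $\La^!$-module $N$ whose action is extended to an associative action $\pi:\T N\to N$; compare \cite{Po1}. Contramodules form an abelian category $\Ctr\La^!$ whose kernels, cokernels and products are those of the underlying modules. If $N$ is bounded below, then $\T N=\La^!\otimes N$, so $N$ is a contramodule in a unique way.

\begin{Lemma}\label{adic}
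For a contramodule $N$, each $J^nN$ is a subcontramodule and the map $N\to\varprojlim N/J^nN$ is surjective. This map is bijective if $N$ is a subcontramodule of some $\T V$.
\end{Lemma}

\begin{proof}
Since $e_x\La^!_n$ is finite dimensional, $J^n\T V$ is the part of the product with $a\ge n$. This is a subcontramodule, and $\bigcap_nJ^n\T V=0$. As $\pi:\T N\to N$ is an epimorphism of contramodules, $J^nN=\pi(J^n\T N)$ is a subcontramodule. Given $z_n\in J^nN$ in a fixed piece, lift them to $\tilde z_n\in J^n\T N$. Then $\pi(\sum_n\tilde z_n)$ is congruent to $\sum_{n<r}z_n$ modulo $J^rN$ for every $r$. This gives the surjectivity. If $N\subseteq\T V$, then $\bigcap_nJ^nN=0$.
\end{proof}

\head{4) Staircases.} For a complex $M$ of graded $\La$-modules and a complex $N$ of graded $\La^!$-modules, put
\[
M^{u,v}=M^u_{v-u},\qquad N^{u,v}=N^v_{u-v}.
\]
Thus the cohomological degree is $u$ for $M$ and $v$ for $N$. The differentials have bidegree $(1,1)$, the arrows of $\La$ have bidegree $(0,1)$, and those of $\La^!$ have bidegree $(1,0)$. A \emph{vertical} or \emph{horizontal line} in $\Z^2$ is given by fixing $u$ or $v$, respectively. A \emph{quadrant} will always be a set $\{(u,v)\mid u<u_0,\ v>v_0\}$.

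A \emph{staircase} is a non-empty set $\Om\subseteq\Z^2$ stable under adding $(1,0)$ and $(0,-1)$. Any staircase other than $\Z^2$ misses a quadrant. If $\mathcal A$ is one of the categories above, $C_\Om(\mathcal A)$ consists of the complexes over $\mathcal A$ supported in some translate of $\Om$. Any two translates lie in a third, so $C_\Om(\mathcal A)$ is closed under shifts and cones. Localizing its homotopy category at the quasi-isomorphisms gives a triangulated category $D_\Om(\mathcal A)$. For $\Om=\Z^2$, this is the unbounded derived category $D(\mathcal A)$.

\head{5) Filtered complexes.} A complex $X$ is acyclic if it has an exhaustive filtration $0=X_0\subseteq X_1\subseteq\cdots$ with acyclic subquotients. It is also acyclic if it has a filtration $X=X_0\supseteq X_1\supseteq\cdots$ with acyclic subquotients which is \emph{complete}, that is, $X=\varprojlim X/X_n$. The derived limit $\Rlim$ of a tower of complexes is acyclic if and only if $\varprojlim$ and $\varprojlim^1$ vanish on its cohomology towers; see \cite[Section 3.5]{We}. A complex $I$ is \emph{K-injective} if $\Hom^\bullet(X,I)$ is acyclic for all acyclic $X$. Morphisms into $I$ are then the same in the homotopy category and in the derived category. \emph{K-projective} complexes are defined dually; see \cite{Sp}.

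\section{Completed Koszul functors}

This section studies the Koszul functors on arbitrary complexes. From now on, $M$ is a complex of graded $\La$-modules and $N$ is a complex of graded $\La^!$-modules, unless stated otherwise. In our coordinates, the right and left complex Koszul functors of \cite[(5.3)]{BHLL}, the latter taken for $\La^!$, are
\[
(\cF M)^{u,v}(x)=\bigoplus_{a\ge0}e_x\La^!_a\otimes M^{u-a,v},\qquad
(\cG N)^{u,v}(x)=\bigoplus_{b\ge0}e_x\La^\vee_b\otimes N^{u,v+b}.
\]
For $m\in M^{u,v}$ and $n\in N^{u,v}$, their differentials are
\[
d(\gamma\otimes m)=\gamma\otimes dm+(-1)^u\omega(\gamma\otimes m),\qquad
d(f\otimes n)=f\otimes dn+(-1)^v\omega(f\otimes n).
\]
Replacing the direct sums over $a$ and $b$ by products, we obtain the \emph{completed Koszul functors} $\hF\supseteq\cF$ and $\hG\supseteq\cG$. All four functors preserve short exact sequences of complexes, shifts, cones and homotopies. They also preserve the property of being supported in a given staircase.

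The complex $\hF M=\varprojlim\cF M/J^n\cF M$ consists of contramodules of the form $\T V$. The complex $\hG N$ has $(\hG N)(x)=\Hom_E(\La e_x,N)$. Its terms are coinduced from $E$, hence injective, and $\cG N=t\hG N$.

\begin{Lemma}\label{exact}
The functors $\hF$ and $\cG$ preserve quasi-isomorphisms.
\end{Lemma}

\begin{proof}
If $M$ is acyclic, the filtration of $\hF M$ by $a\ge n$ is complete, with acyclic subquotients $\La^!_n\otimes M$. If $N$ is acyclic, the filtration of $\cG N$ by $b<n$ is exhaustive, with acyclic subquotients $\La^\vee_n\otimes N$. Now apply this to cones.
\end{proof}

Let $\sigma$ act in bidegree $(u,v)$ by the sign $(-1)^{(u-v)(u-v+1)/2}$. It commutes with the differentials.

\begin{Lemma}\label{adj}
Chain maps $\cF M\to N$ correspond naturally to chain maps $M\to\hG N$. If $N$ is a complex of contramodules, the former extend uniquely to morphisms $\hF M\to N$ of complexes of contramodules. If $M$ is a complex of torsion modules, the latter take values in $\cG N$.
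\end{Lemma}

\begin{proof}
A $\La^!$-linear map $\cF M\to N$ has the form $\gamma\otimes m\mapsto\gamma\phi(m)$, and a $\La$-linear map $M\to\hG N$ has the form $m\mapsto(\lambda\mapsto\psi(\lambda m))$, for unique $E$-linear maps $\phi,\psi:M\to N$ preserving bidegrees. They are chain maps if and only if, for all $m\in M^{u,v}$,
\begin{align*}
d\phi(m)&=\textstyle\phi(dm)+(-1)^u\sum_\alpha\alpha^!\phi(\alpha m),\\
d\psi(m)&=\textstyle\psi(dm)+(-1)^v\sum_\alpha\alpha^!\psi(\alpha m),
\end{align*}
respectively. Since $\sigma(\alpha m)=(-1)^{u-v}\alpha\sigma(m)$, the substitution $\psi=\phi\sigma$ turns one equation into the other. The remaining claims hold because $\T V$ is the free contramodule on $V$, and because $\cG N=t\hG N$.
\end{proof}

We thus have adjunctions $\cF\dashv\hG$, $\cF\dashv\cG$, $\hF\dashv\hG$ and $\hF\dashv\cG$ on categories of complexes. Here the $\La$-modules are taken to be torsion when the right adjoint is $\cG$, and the $\La^!$-modules to be contramodules when the left adjoint is $\hF$. In each case the unit and the counit are
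\[
\zeta(m)(\lambda)=1\otimes\sigma(\lambda m),\qquad \varepsilon(\gamma\otimes g)=\gamma\,\sigma(g(1)),
\]
where $1$ is the appropriate $e_x$ and infinite sums are evaluated by $\pi$. These maps are compatible with the inclusions $\cF\subseteq\hF$ and $\cG\subseteq\hG$, so we use the same letters for all of them.

\begin{Prop}\label{four}
If $\La$ is Koszul, then the following are quasi-isomorphisms.
\begin{enumerate}[$(1)$]
\item $\varepsilon:\cF\cG N\to N$, for every complex $N$.
\item $\zeta:M\to\hG\hF M$, for every complex $M$.
\item $\zeta:M\to\cG\cF M$, for every complex $M$ of torsion modules.
\item $\varepsilon:\hF\hG N\to N$, for every complex $N$ of contramodules.
\end{enumerate}
\end{Prop}

\begin{proof}
Give $\cK_c\otimes N$ the differential $1\otimes d+(-1)^u\omega\otimes1$, where $(u,v)$ is the bidegree in $N$. The acyclic complex $\cK_c$ has a contracting homotopy $h$ of $E$-bimodules, and $(-1)^uh\otimes1$ contracts $\cK_c\otimes N$. In the same way $\cK'_c\otimes M$, with the sign $(-1)^v$, is contractible.

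(1) The differential of $\cF\cG N=\bigoplus_{a,b}\La^!_a\otimes\La^\vee_b\otimes N$ is the sum of the above differential, which preserves $a+b$, and of a term coming from the action on $N$, which lowers $a+b$. Filter by $a+b\le c$. The bottom step is $N$, on which $\varepsilon$ is $\sigma$. The other subquotients are the $\cK_c\otimes N$.

(2) In $\hG\hF M=\prod_{a,b}\La^\vee_b\otimes\La^!_a\otimes M$, the term coming from the action on $M$ raises $a+b$. The filtration by $a+b\ge c$ is complete. Its top quotient is $M$, and $\zeta$ followed by the projection is $\sigma$. The other subquotients are the $\cK'_c\otimes M$.

(3) If $JM=0$, then $\cG\cF M=M\oplus\bigoplus_c\cK'_c\otimes M$ and the claim is clear. By exactness it follows whenever $J^nM=0$. In general, $M$ is the union of its subcomplexes killed by the $J^n$, and $\cG\cF$ commutes with this union.

(4) If $JN=0$, then $\hF\hG N=N\times\prod_c\cK_c\otimes N$ and the claim is clear. Since $\hF\hG$ is exact and commutes with inverse limits, it follows whenever $N=\varprojlim N/J^nN$. In general, apply $\T$ termwise to get an exact sequence $0\to N'\to\T N\to N\to0$. By Lemma \ref{adic}, the previous case covers $N'$ and $\T N$.
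\end{proof}

\section{The domain of the Koszul duality}

Here $\La$ is Koszul. We locate the complexes on which $\hF$ and $\cG$ are inverse to each other. Put $\bI M=\hG\hF M$ and $\bP N=\cF\cG N$. By Proposition \ref{four}, these are resolutions of $M$ and $N$, with injective and projective terms respectively. Moreover,
\[
\cG\hF M=t\,\bI M,\qquad \hF\cG N=\varprojlim\bP N/J^n\bP N .
\]

\begin{Defn}
We call $M$ \emph{derived torsion} if the inclusion $\cG\hF M\to\bI M$ is a quasi-isomorphism, and $N$ \emph{derived complete} if the inclusion $\bP N\to\hF\cG N$ is one.
\end{Defn}

These complexes form strictly full triangulated subcategories of $D(\GMod\La)$ and $D(\GMod\La^!)$. A complex $M$ of torsion modules is derived torsion exactly when $\zeta:M\to\cG\hF M$ is a quasi-isomorphism. A complex $N$ of contramodules is derived complete exactly when $\varepsilon:\hF\cG N\to N$ is one. The next statement describes both classes without the Koszul functors.

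\begin{Lemma}\label{crit}
The complex $\bI M$ is K-injective and $\bP N$ is K-projective. Moreover:
\begin{enumerate}[$(1)$]
\item $M$ is derived torsion if and only if, for all $x\in Q_0$ and $i,j\in\Z$,
\[
\textstyle\varinjlim_n\Hom_{D(\GMod\La)}(J^nP_x\langle j\rangle,M[i])=0.
\]
\item $N$ is derived complete if and only if $\Rlim_n(J^n\Lo_{\La^!}N)$ is acyclic.
\end{enumerate}
\end{Lemma}

\begin{proof}
For an acyclic $X$, the complex $\Hom^\bullet(X,\bI M)$ has a complete filtration with subquotients $\Hom_E^\bullet(X,\La^!_a\otimes M)$. These are acyclic because $E$ is semisimple. For an acyclic $Y$, filter $\Hom^\bullet(\bP N,Y)$ likewise, with subquotients $\Hom_E^\bullet(\La_b^\vee\otimes N,Y)$.

Since $\bI M$ has injective terms, the restriction $\Hom(P_x\langle j\rangle,\bI M)\to\Hom(J^nP_x\langle j\rangle,\bI M)$ is onto. Its kernel consists of the elements killed by $J^n$. So the pieces of $\bI M/t\bI M$ are the complexes $\varinjlim_n\Hom(J^nP_x\langle j\rangle,\bI M)$, which gives (1). Since $\bP N$ has projective terms, $J^n\bP N=J^n\otimes_{\La^!}\bP N$. Applying $\Rlim$ to the sequences $0\to J^n\bP N\to\bP N\to\bP N/J^n\bP N\to0$ gives (2).
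\end{proof}

\begin{Lemma}\label{ff}
Let $\Om$ be a staircase.
\begin{enumerate}[$(1)$]
\item A complex $M\in C_\Om(\Tors\La)$ is derived torsion if and only if the canonical map $\Hom_{D_\Om(\Tors\La)}(M',M)\to\Hom_{D(\GMod\La)}(M',M)$ is bijective for all $M'$.
\item A complex $N\in C_\Om(\Ctr\La^!)$ is derived complete if and only if the canonical map $\Hom_{D_\Om(\Ctr\La^!)}(N,N')\to\Hom_{D(\GMod\La^!)}(N,N')$ is bijective for all $N'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Chain maps and homotopies from $M'\in C_\Om(\Tors\La)$ to $\bI M$ land in $t\bI M$. Hence $t\bI M$ is K-injective within $C_\Om(\Tors\La)$, and
\[
\Hom_{D_\Om(\Tors\La)}(M',t\bI M)\cong\Hom_{D(\GMod\La)}(M',M).
\]
Under this isomorphism, the map in (1) is composition with $\zeta:M\to t\bI M$. So (1) follows from Yoneda's lemma. For (2), chain maps and homotopies $\bP N\to N'$ extend uniquely to the complex $\hF\cG N$ of free contramodules, and the same argument applies with $\varepsilon:\hF\cG N\to N$.
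\end{proof}

\begin{Theo}\label{largest}
Let $\La$ be Koszul.
\begin{enumerate}[$(1)$]
\item For every staircase $\Om$, the functor $\cG:D_\Om(\GMod\La^!)\to D_\Om(\GMod\La)$ is left adjoint to $\hF$. The unit is invertible exactly at the derived complete complexes, and the counit exactly at the derived torsion ones.
\item The functors $\hF$ and $\cG$ are mutually quasi-inverse triangle-equivalences between the derived torsion complexes in $D(\GMod\La)$ and the derived complete complexes in $D(\GMod\La^!)$. These two subcategories contain any other pair of full subcategories between which $\hF$ and $\cG$ restrict to equivalences.
\item All complexes of torsion $\La$-modules are derived torsion if and only if all complexes of $\La^!$-contramodules are derived complete.
\end{enumerate}
\end{Theo}

\begin{proof}
(1) Define $\eta_N:N\to\hF\cG N$ and $\theta_M:\cG\hF M\to M$ by the fractions
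\[
N\xleftarrow{\ \varepsilon\ }\cF\cG N\subseteq\hF\cG N,\qquad
\cG\hF M\subseteq\hG\hF M\xleftarrow{\ \zeta\ }M .
\]
By the adjunction $\cF\dashv\cG$, the inverse of $\cG(\varepsilon_N)$ is $\zeta:\cG N\to\cG\cF\cG N$. Followed by the inclusion into $\hG\hF\cG N$, this is again $\zeta$. Hence $\theta_{\cG N}\circ\cG(\eta_N)=1$. By the adjunction $\hF\dashv\hG$, the inverse of $\hF(\zeta_M)$ is $\varepsilon:\hF\hG\hF M\to\hF M$. Its restriction to $\cF\cG\hF M$ is again $\varepsilon$. Hence $\hF(\theta_M)\circ\eta_{\hF M}=1$. This proves (1).

(2) Any adjunction restricts to an equivalence between the objects at which the unit and the counit are invertible. If it restricts to an equivalence between two full subcategories, then the unit and the counit are invertible on them.

(3) Write $L=\cG$ and $U=\hF$. By Proposition \ref{four}(3) and (4), the complexes of torsion modules are, up to quasi-isomorphism, the values of $L$, and the complexes of contramodules are the values of $U$. So we must show that $\theta L$ is invertible if and only if $\eta U$ is. If $\theta L$ is invertible, then $UL\eta=\eta UL$, as both are right inverse to $U\theta L$. Therefore
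\[
\eta U\circ U\theta=ULU\theta\circ\eta ULU=UL(U\theta\circ\eta U)=1,
\]
and $\eta U$ is invertible. The converse is dual.
\end{proof}

\section{Koszul dualities over staircases}

We now show that avoiding a single quadrant is enough for the duality, and then settle the case of arbitrary graded modules.

\begin{Lemma}\label{quad}
Let $\La$ be Koszul. A complex of torsion $\La$-modules which vanishes on a quadrant is derived torsion. A complex of $\La^!$-contramodules which vanishes on a quadrant is derived complete.
\end{Lemma}

\begin{proof}
Let the quadrant be $u<u_0$, $v>v_0$. Its complement is the union of the staircases $u\ge u_0$ and $v\le v_0$. We have $\cF=\hF$ on complexes supported in the first, and $\cG=\hG$ on those supported in the second.

The terms of $M$ of cohomological degree at least $u_0$ form a subcomplex $M'$ supported in $u\ge u_0$, and $M''=M/M'$ is supported in $v\le v_0$. Thus $\cG\hF M'=\cG\cF M'$ and $\cG\hF M''=\hG\hF M''$. By Proposition \ref{four}(3) and (2), both $M'$ and $M''$ are derived torsion. Hence so is $M$.

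The terms of $N$ of cohomological degree greater than $v_0$ form a subcomplex $N'$ supported in $u\ge u_0$, and $N''=N/N'$ is supported in $v\le v_0$. Thus $\hF\cG N'=\cF\cG N'$ and $\hF\cG N''=\hF\hG N''$. We conclude by Proposition \ref{four}(1) and (4).
\end{proof}

\begin{Theo}\label{stair}
Let $\La$ be quadratic and let $\Om\ne\Z^2$ be a staircase. Then
\[
\hF:D_\Om(\Tors\La)\to D_\Om(\Ctr\La^!)
\]
is a triangle-equivalence if and only if $\La$ is Koszul. In that case $\cG$ is a quasi-inverse, and the two categories embed fully in $D(\GMod\La)$ and $D(\GMod\La^!)$.
\end{Theo}

\begin{proof}
By Lemma \ref{exact}, the adjunction $\hF\dashv\cG$ descends to these categories. So $\hF$ is an equivalence if and only if $\zeta$ and $\varepsilon$ are quasi-isomorphisms on $C_\Om$. If $\La$ is Koszul, they are so by Lemma \ref{quad}, and the embeddings come from Lemma \ref{ff}. Conversely, let $S$ be the simple $\La^!$-module at $x$. As a complex of vector spaces, $\hF\cG S=\cF\cG S=S\oplus\bigoplus_c\cK_ce_x$. If $\varepsilon_S$ is a quasi-isomorphism for every $x$, then all the $\cK_c$ are acyclic.
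\end{proof}

\begin{Theo}\label{allmod}
Let $\La$ be Koszul and let $\Om$ be any staircase. The functor
\[
\cG:D_\Om(\GMod\La^!)\to D_\Om(\GMod\La)
\]
is an equivalence if and only if both of the following hold.
\begin{enumerate}[\rm(a)]
\item $\Om$ contains no vertical line, or $\La$ is locally left bounded.
\item $\Om$ contains no horizontal line, or $\La^!$ is locally right bounded.
\end{enumerate}
In that case $\cF$ is a quasi-inverse, and the same functors induce equivalences between $D_\Om(\gmod\La^!)$ and $D_\Om(\gmod\La)$.
\end{Theo}

\begin{proof}
Under (a), the sum defining each piece of $\cG N$ is finite for $N$ in $C_\Om$. Under (b), the same is true of $\cF M$. So $\cG=\hG$ and $\cF=\hF$ on $C_\Om$, and both functors preserve complexes with finite dimensional pieces. The equivalences follow from Lemma \ref{exact} and Proposition \ref{four}(1) and (2).

Conversely, let $\cG$ be an equivalence. If $\Om$ contains a vertical line, then $P_x$ lies in $C_\Om$. It is thus a cohomology module of a complex of torsion modules, and so it is finite dimensional.

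If $\Om$ contains a horizontal line, then the module $I=\bigoplus_n(e_x\La^!_n)^*$ lies in $C_\Om$. It is derived complete by Theorem \ref{largest}(1). The complexes $\bP I/J^n\bP I$ vanish in positive degrees and have finite dimensional pieces. By the Mittag-Leffler condition,
\[
I\cong H^0(\hF\cG I)=\varprojlim H^0(\bP I/J^n\bP I)=\varprojlim I/J^nI .
\]
Thus $\bigcap_nJ^nI=0$. But $J^nI$ contains $(e_x\La_0^!)^*$ whenever $e_x\La^!_n\ne0$. Hence $e_x\La^!_n=0$ for some $n$, and $e_x\La^!$ is finite dimensional.
\end{proof}

\head{Remark.} (1) For real $p\ge1$ and $q\ge0$, the inequalities $pv\le(p-1)u$ and $qv\le(q+1)u$ define a staircase $\Om$ containing no vertical or horizontal line. On $M^i_j$ they read $i+pj\le0\le i-qj$, and on $N^i_j$ they read $i-(p-1)j\le0\le i+(q+1)j$. So $C_\Om(\GMod\La)$ and $C_\Om(\GMod\La^!)$ are the categories $C^\downarrow_{p,q}$ and $C^\uparrow_{q+1,p-1}$ of \cite[(5.6)]{BHLL}. Theorem \ref{allmod}, applied to $\La$ and to $\La^!$, gives all of \cite[(5.16)]{BHLL}. These sectors lie in the half-plane $v\le u$, which is the region of \cite[Appendix A]{Po1}.

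(2) For $\La=k[x,y]/(y^2)$, both $\La$ and $\La^!$ are infinite dimensional. Applying $\cF$ and $\cG$ to simple modules shows that they preserve no region other than a staircase. By Theorem \ref{allmod}, a staircase carries the duality on all graded modules for all Koszul algebras if and only if it contains no vertical or horizontal line. An example is $v\le u^3$, where the internal degrees are unbounded in both directions.

(3) Taking $\Om=\Z^2$, the Koszul functors identify $D(\GMod\La)$ with $D(\GMod\La^!)$ if and only if $\La$ is locally left bounded and $\La^!$ is locally right bounded. This is the hypothesis used for bounded complexes in \cite[(5.17)]{BHLL}.

\section{The unbounded Koszul duality}

Theorem \ref{stair} leaves only the case $\Om=\Z^2$, which we decide in this section. We assume throughout that $\La$ is Koszul.

\begin{Defn}
We call $\La$ \emph{left proregular} if, for every $x\in Q_0$ and $m\ge1$, there is an $n\ge m$ such that the inclusion $J^nP_x\to J^mP_x$ factors in $D(\GMod\La)$ through a perfect complex. We call $\La$ \emph{right proregular} if $\La^{\rm o}$ is left proregular.
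\end{Defn}

The following fact is well known.

\begin{Lemma}\label{linear}
In the minimal projective resolution of $J^nP_x$, the term of degree $-s$ is finitely generated in degree $n+s$.
\end{Lemma}

\begin{proof}
By minimality, $\Tor_s(E,J^nP_x)$ lies in degrees at least $n+s$. As $\La$ is Koszul, the first term of the exact sequence
\[
\Tor_{s+1}(E,J^nP_x/J^{n+1}P_x)\to\Tor_s(E,J^{n+1}P_x)\to\Tor_s(E,J^nP_x)
\]
is finite dimensional and lies in degree $n+s+1$. By induction on $n$, the space $\Tor_s(E,J^nP_x)$ is finite dimensional and lies in degrees at most $n+s$.
\end{proof}

A failure of proregularity can be detected on finite dimensional modules.

\begin{Lemma}\label{witness}
If $\La$ is not left proregular, then there exist $x\in Q_0$, $m\ge1$ and finite dimensional graded modules $T_s$, for $s\ge m$, with the following properties.
\begin{enumerate}[$(1)$]
\item Some morphism $J^mP_x\to\bigoplus_sT_s[s]$ in $D(\GMod\La)$ has non-zero restriction to $J^nP_x$ for every $n\ge m$.
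\item The tower $A_n=\bigoplus_s\Ext^s(J^nP_x,T_s)^*$, for $n\ge m$, has $\varprojlim^1A_n\ne0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $x$ and $m$ for which no $n$ is as in the definition. Let $W_s$ be the $s$-th syzygy of $J^mP_x$. By Lemma \ref{linear}, the cone of the canonical morphism $J^mP_x\to W_s[s]$ is isomorphic to a perfect complex. Hence this morphism has non-zero restriction to every $J^nP_x$.

Let $W'_s$ be the part of $W_s$ in degrees greater than $2s$. Then $T_s=W_s/W'_s$ is finite dimensional. For $n\le s$, Lemma \ref{linear} gives $\Ext^s(J^nP_x,W'_s)=0$. So the induced class $c_s\in\Ext^s(J^mP_x,T_s)$ has non-zero restriction to $J^nP_x$ whenever $m\le n\le s$. The complex $\bigoplus_sT_s[s]$ has one summand in each degree, so it is also the product of the $T_s[s]$. The morphism with components $c_s$ proves (1).

For (2), put $A_{n,s}=\Ext^s(J^nP_x,T_s)^*$. For fixed $s$, this is zero for large $n$, since $T_s$ is bounded above. By the property of $c_n$, we can choose $a_n\in A_{n,n}$ with non-zero image in $A_{m,n}$. Suppose that $\varprojlim^1A_n=0$. Then there are $b_n\in A_n$ such that $b_n-a_n$ is the image of $b_{n+1}$ for all $n\ge m$. Take components in $A_{n,s}$ and descend from a large $n$. We find that the $s$-th component of $b_m$ is the image of $a_s$. So $b_m$ has infinitely many non-zero components, a contradiction.
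\end{proof}

We can now prove our main result on unbounded complexes.

\begin{Theo}\label{main}
For a Koszul algebra $\La$ given by a locally finite quiver, the following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item $\La$ is left proregular.
\item $\La^!$ is right proregular.
\item $\hF$ and $\cG$ are mutually quasi-inverse triangle-equivalences between $D(\Tors\La)$ and $D(\Ctr\La^!)$.
\item There is a triangle-equivalence $\Phi:D(\Tors\La)\to D(\Ctr\La^!)$ such that $\Phi T\cong\cF T$ for every finite dimensional graded module $T$.
\item The functor $D(\Tors\La)\to D(\GMod\La)$ is fully faithful.
\item The functor $D(\Ctr\La^!)\to D(\GMod\La^!)$ is fully faithful.
\end{enumerate}
\end{Theo}

\begin{proof}
By Lemma \ref{ff}, condition (5) says that all complexes of torsion modules are derived torsion, and (6) says that all complexes of contramodules are derived complete. As in Theorem \ref{stair}, condition (3) says that both of these hold. By Theorem \ref{largest}(3), the conditions (3), (5) and (6) are therefore equivalent. Clearly (3) implies (4), as $\hF T=\cF T$.

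\smallskip
(1)$\Rightarrow$(5). Let $M$ be a complex of torsion modules and let $f:J^mP_x\langle j\rangle\to M[i]$ be a morphism in $D(\GMod\La)$. Its restriction to some $J^nP_x\langle j\rangle$ factors through a morphism $U\to M[i]$ with $U$ perfect. The latter is represented by a chain map. Its image $M'$ is a bounded complex of finitely generated torsion modules, so $M'$ is finite dimensional. By Lemma \ref{quad}, $M'$ is derived torsion. By Lemma \ref{crit}(1), the composite $J^nP_x\langle j\rangle\to U\to M'$ vanishes on some $J^{n'}P_x\langle j\rangle$, and hence so does $f$. By the same lemma, $M$ is derived torsion.

\smallskip
(4)$\Rightarrow$(1). Suppose that (1) fails, and let $M=\bigoplus_sT_s[s]$ be as in Lemma \ref{witness}. By Lemma \ref{crit}(1), $M$ is not derived torsion.

The complex $M$ is the coproduct of the $T_s[s]$ in $D(\Tors\La)$. The functor $\hF:D(\Tors\La)\to D(\Ctr\La^!)$ is a left adjoint, so $\hF M$ is the coproduct of the objects $X_s=\hF T_s[s]$. On the other hand, $M$ is the termwise product of the $T_s[s]$, the functor $\hF$ commutes with termwise products, and products of contramodules are exact. Hence $\hF M$ is also the product of the $X_s$. Thus the canonical morphism $\coprod X_s\to\prod X_s$ is invertible in $D(\Ctr\La^!)$.

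Since $\Phi(T_s[s])\cong X_s$, the same is true for the family $T_s[s]$. That is, $M$ with its projections is the product of the $T_s[s]$ in $D(\Tors\La)$. It is also their product in $D(\GMod\La)$. Each $T_s[s]$ is derived torsion, so it satisfies the criterion of Lemma \ref{ff}(1). Therefore so does $M$, a contradiction.

\smallskip
(6)$\Rightarrow$(2). Suppose that (2) fails. Apply Lemma \ref{witness} to $(\La^!)^{\rm o}$, obtaining $x$, $m$ and right $\La^!$-modules $T_s$. The complex $N=\bigoplus_sT_s^*[-s]$ has finite dimensional terms, so it is a complex of contramodules. The part of internal degree zero of $H^0(e_xJ^n\Lo_{\La^!}N)$ is
\[
\textstyle\bigoplus_s\Tor_s(e_xJ^n,T_s^*)_0\cong\bigoplus_s\Ext^s(e_xJ^n,T_s)^*=A_n ,
\]
naturally in $n$. Since $\varprojlim^1A_n\ne0$, Lemma \ref{crit}(2) shows that $N$ is not derived complete. So (6) fails.

\smallskip
We have now shown that (1) implies (2). Applied to $(\La^!)^{\rm o}$, whose quadratic dual is $\La^{\rm o}$, this shows that (2) implies (1).
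\end{proof}

\begin{Prop}\label{classes}
A Koszul algebra $\La$ is left proregular in each of the following cases.
\begin{enumerate}[$(1)$]
\item $\La$ is locally left bounded, or $\La^!$ is locally right bounded.
\item $Q$ has one vertex, and $\La$ or $\La^!$ is commutative.
\item The relations of $\La$ are monomial.
\end{enumerate}
\end{Prop}

\begin{proof}
By Theorem \ref{main}, it suffices to treat the hypotheses on $\La$. In case (1), we have $J^nP_x=0$ for large $n$.

In case (2), let $Z$ be the Koszul complex on the $m$-th powers of the arrows. It is perfect and has finite dimensional cohomology, so it is derived torsion. Let $U\to\La\to Z\to U[1]$ be the canonical triangle, in which $U$ is perfect. By Lemma \ref{crit}(1), the inclusion $J^n\to\La$ factors through $U$ for some $n\ge m$. Since $\La\to\La/J^m$ factors through $Z$, the morphism $U\to\La$ factors through $J^m$. The composite $J^n\to U\to J^m$ is a morphism of modules which becomes the inclusion when followed by $J^m\to\La$. So it is the inclusion.

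In case (3), $J^{m+1}P_x$ is the direct sum of the modules $\La\beta w$, where $\beta:y\to z$ is an arrow and $\beta w$ is a non-zero path of length $m+1$ starting at $x$. As the relations are quadratic, $\La\beta w\cong\La\beta$ up to a grading shift. So the inclusion $\La\beta w\subseteq\La w$ factors as $\La\beta w\cong\La\beta\subseteq P_y\to\La w$. Hence $J^{m+1}P_x\to J^mP_x$ factors through a finitely generated projective module.
\end{proof}

\begin{Theo}\label{counter}
Over any field, the algebra
\[
\La=k\langle x,y,z\rangle/(yx-xy,\ y^2,\ yz)
\]
is Koszul and is not left proregular. In particular, the restriction $\Om\ne\Z^2$ cannot be removed from Theorem \ref{stair}.
\end{Theo}

\begin{proof}
Take $yx$, $y^2$ and $yz$ as leading monomials. The overlaps $y^2x$, $y^3$ and $y^2z$ reduce to zero in both ways. So $\La$ has the basis formed by the $w$ and the $wy$, where $w$ runs over the words in $x$ and $z$. This is a Poincar\'e--Birkhoff--Witt basis, and $\La$ is Koszul by Priddy's criterion; see \cite[Section 5]{Pr}.

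We leave out grading shifts, so that $\Ext$ is summed over all of them. The module $W=\La/\La y$ has the words $w$ as a basis, and $yW=0$. It has the free resolution $\cdots\to\La\to\La\to\La$ in which every map is right multiplication by $y$. Hence $\Ext^s(W,W)=W$ for all $s\ge0$. Right multiplication by $x$ commutes with this differential. It therefore defines an endomorphism $\rho$ of $W$, and $\Ext^s(\rho,W)$ is left multiplication by $x$ on $W$, which is injective.

The basis shows that $J=\La z\oplus(\La x+\La y)$, and that $1\mapsto z$ gives an isomorphism $W\cong\La z$. Since $yx^{n-1}z=0$, there is a morphism $W\to J^n$ sending $1$ to $x^{n-1}z$. The composite
\[
W\to J^n\subseteq J\to\La z\cong W
\]
is $\rho^{n-1}$, so it induces a non-zero map on $\Ext^s(-,W)$ for every $s$. A morphism factoring through a perfect complex induces zero for large $s$. Thus $J^n\to J$ does not factor through a perfect complex for any $n$.
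\end{proof}

\section{A question of Positselski}

In this last section, $\La$ is Koszul, $Q$ has one vertex, and modules are no longer graded. Let $C=\La^\vee$ be the graded dual coalgebra, with conventions such that $C^*=\hL=\prod_a\La_a$. A left $C$-comodule is a $\hL$-module in which every element is killed by some $J^n$. A left $C$-contramodule is an algebra over the monad $V\mapsto\prod_a\La_a\otimes V$, which we again denote by $\T$. Consider the functors
\[
\Upsilon:D(C\text{-Comod})\to D(\Mod\hL),\qquad\Theta:D(C\text{-Contra})\to D(\Mod\hL).
\]
Positselski proved that $\Upsilon$ is fully faithful on bounded-below complexes and $\Theta$ on bounded-above ones; see \cite[Theorem 1.2]{Po2}. After that theorem, he notes that both are fully faithful when $C$ is cocommutative, and leaves the general case open.

\begin{Theo}\label{Pos}
The functor $\Upsilon$ is fully faithful if and only if $\La$ is left proregular, and $\Theta$ is fully faithful if and only if $\La$ is right proregular. In particular, $\Upsilon$ is not fully faithful for the algebra in Theorem \ref{counter}, and $\Theta$ is not fully faithful for its opposite.
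\end{Theo}

\begin{proof}
Tensoring a finitely generated graded free module with $\hL$ yields the product of its homogeneous components. So Lemma \ref{linear}, for $\La$ and for $\La^{\rm o}$, gives
\[
\textstyle\hL\Lo_\La J^n\cong\prod_{a\ge n}\La_a\cong J^n\Lo_\La\hL ,
\]
as left and as right $\hL$-modules respectively.

For a complex $M$ of comodules, choose a K-injective resolution with injective terms over $\hL$. Its torsion part is a complex of comodules. For a complex $N$ of contramodules, choose a K-projective resolution with free terms over $\hL$. Its $J$-adic completion is a complex of free contramodules. The proofs of Lemmas \ref{crit}(1), \ref{crit}(2) and \ref{ff} apply to these resolutions in place of $\bI M$ and $\bP N$. With the isomorphisms above, they show that $\Upsilon$ and $\Theta$ are fully faithful if and only if, respectively,
\begin{enumerate}[\rm(A)]
\item $\varinjlim_n\Hom_{D(\Mod\La)}(J^n,M[i])=0$ for all such $M$ and all $i$;
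\item $\Delta N=\Rlim_n(J^n\Lo_\La N)$ is acyclic for all such $N$.
\end{enumerate}

The graded $\Ext$ and $\Tor$ groups of $J^n$ are direct summands of the ungraded ones, naturally in $n$. If $\La$ is not left proregular, the complex $\bigoplus_sT_s[s]$ of Lemma \ref{witness} thus violates (A). If $\La$ is not right proregular, the complex $\bigoplus_sT_s^*[-s]$ obtained from $\La^{\rm o}$ violates (B), as in the proof of (6)$\Rightarrow$(2) in Theorem \ref{main}.

Let $\La$ be left proregular. The argument for (1)$\Rightarrow$(5) in Theorem \ref{main} reduces (A) to finite dimensional complexes of comodules, and these are built from shifts of $k$. For $M=k$, the maps $\Ext^i(J^n,k)\to\Ext^i(J^{n+1},k)$ vanish for reasons of degree, by Lemma \ref{linear}. So (A) holds.

Let $\La$ be right proregular. The maps $\Tor_s(J^{n+1},k)\to\Tor_s(J^n,k)$ vanish for the same reason, so $\Delta N$ is acyclic whenever $JN=0$. For any family of complexes $N_i$, the natural morphism
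\[
\textstyle V\Lo_\La\prod_iN_i\to\prod_i(V\Lo_\La N_i)
\]
is invertible when $V$ is perfect. Taking $V=J^n$, proregularity shows that in the tower of cohomology groups of its cones, each term receives the zero map from some later one. Hence $\Delta$ commutes with products. If $N=\varprojlim N/J^nN$, then $N$ is the kernel of a surjective endomorphism of $\prod_nN/J^nN$, and so $\Delta N$ is acyclic. Finally, the proof of Lemma \ref{adic} does not use the grading. So the previous case covers the first two terms of $0\to N'\to\T N\to N\to0$, for any complex $N$ of contramodules. This gives (B).
\end{proof}

\end{document}
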